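# The exact convergence rate of the EM algorithm for SDEs under integrability conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Euler–Maruyama (EM) algorithm converges with strong rate exactly $1/2$, in every moment and with no logarithmic loss, when the drift is bounded and measurable and the diffusion coefficient is Lipschitz and uniformly elliptic. After truncation of the drift, the same bound holds for $L^q_tL^p_x$ drifts with $d/p+2/q<1$ and Sobolev diffusion coefficients. We also prove a central limit theorem for the error that needs no regularity of the drift. On the critical line $d/p+2/q=1$, with additive noise, we obtain every rate below $1/2$, and we show that the loss there can exceed every power of the logarithm.

## 1 Introduction and Main Results

For SDEs with regular coefficients, the EM algorithm has strong rate $1/2$ and its normalised error converges in law [10, 15]. With nondegenerate noise the algorithm still converges for bounded measurable drift [9], and many papers have sought the rate. It is exactly $1/2$ for scalar equations with piecewise Lipschitz drift [19]. In several dimensions, Bao, Huang and Zhang [2] treated bounded integrable drifts satisfying a Gaussian–Besov condition of order $\alpha_0$. They obtained the rate $\frac12(1\wedge\frac{\alpha_0}2)$ in moments of order less than two.

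Building on [4], Dareiotis, Gerencsér and Lê [5] reached the rate $\frac12-\varepsilon$ for all bounded measurable drifts and $C^2$ diffusion coefficients. Lê and Ling [17] treated the Krylov–Röckner class [14] with an $\alpha$-Hölder Sobolev diffusion coefficient. With step $\delta$ and truncation level $\delta^{-\chi}$, $\chi<\frac12$, their bound is
$$\delta^{\chi}+\delta^{\alpha/2}+\delta^{1/2}\log(1/\delta).$$
Lê [16] extended it to all moments. See [21] for recent work on Dini drifts.

Whether the logarithm is needed is left open in [17]. The central limit theorem of [6] requires a drift of positive regularity, and [6, Remark 2.9] asks whether $\delta^{1/2}$ is even the right scale for bounded measurable drift. We answer both questions, and then treat critical drifts, for which we know of no earlier rate.

Consider
$$dX_t=b_t(X_t)\,dt+\sigma_t(X_t)\,dW_t,\qquad t\in[0,T],\quad X_0=x\in\mathbb R^d,\tag{1.1}$$
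where $W$ is an $m$-dimensional Brownian motion and $b,\sigma$ are Borel. Put $a=\sigma\sigma^*$ and
$$\|f\|_{p,q}=\sup_{z\in\mathbb R^d}\Big(\int_0^T\|f_t\mathbf 1_{B_1(z)}\|_{L^p}^q\,dt\Big)^{1/q},\qquad \mathscr K=\Big\{(p,q)\in(2,\infty)^2:\frac dp+\frac2q<1\Big\}.$$
We assume:

**(A1)** $\|b\|_{p,q}<\infty$ for some $(p,q)\in\mathscr K$.

**(A2)** $\lambda^{-1}I\le a\le\lambda I$ and $|\sigma_t(y)-\sigma_t(z)|\le L|y-z|^\alpha$ for some $\lambda,L\ge1$ and $\alpha\in(0,1]$. Moreover, $\|\nabla\sigma\|_{p_1,q_1}<\infty$ for some $(p_1,q_1)\in\mathscr K$.

Then (1.1) has a unique strong solution satisfying Krylov's estimate [22, Theorem 1.1]. That theorem is stated for $m=d$. For $m>d$, applying it to $a^{1/2}$ gives a weak solution. Our proof works for any weak solution with Krylov's estimate and exhibits it as a limit of the schemes, so it is strong and unique.

For $\delta\in(0,1)$ let $t_\delta=\lfloor t/\delta\rfloor\delta$ and $b^\delta=b\mathbf 1_{\{|b|\le\delta^{-1/2}\}}$, a truncation level also used in [12]. The EM scheme is
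$$dX^{(\delta)}_t=b^\delta_t(X^{(\delta)}_{t_\delta})\,dt+\sigma_t(X^{(\delta)}_{t_\delta})\,dW_t,\qquad X^{(\delta)}_0=x.\tag{1.2}$$

**Theorem 1.1.** *Assume (A1) and (A2). For every $\beta>0$ there is a constant $C$, independent of $x$ and $\delta$, such that*
$$\mathbb E\sup_{t\le T}|X_t-X^{(\delta)}_t|^\beta\le C\delta^{\beta/2}.$$

Every bounded measurable $b$ satisfies (A1), and then $b^\delta=b$ for small $\delta$. So the ordinary EM scheme has rate $1/2$ for bounded measurable $b$ and Lipschitz, uniformly elliptic $\sigma$. Compared with [2], the Besov condition, global integrability and the moment restriction are all removed. Compared with [16, 17], each of the three error terms becomes $\delta^{1/2}$.

The next result shows that the rate is exact. Let $\sigma^1,\dots,\sigma^m$ be the columns of $\sigma$.

**Theorem 1.2.** *Assume (A1) and (A2), with $b$ and $\sigma$ independent of time. As $\delta\to0$, the process $\delta^{-1/2}(X-X^{(\delta)})$ converges stably in law in $C([0,T];\mathbb R^d)$ to*
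$$U_t=\frac1{\sqrt2}\sum_{i,k=1}^mJ_t\int_0^tJ_s^{-1}(\nabla\sigma^i\,\sigma^k)(X_s)\,dB^{ik}_s .$$
*Here $B$ is an $m^2$-dimensional Brownian motion independent of $W$. The invertible matrix process $J$ is defined in (3.1), and equals $\nabla_xX$ when the coefficients are smooth.*

*If $\sigma$ is not constant, then $\liminf_{\delta\to0}\delta^{-1/2}\mathbb E|X_T-X_T^{(\delta)}|>0$. If $\sigma$ is constant, the uniform error is $o(\delta^{1/2})$ in every $L^\beta$.*

Example 5.1 shows that this $o(\delta^{1/2})$ cannot be quantified. Additive noise does give higher rates if $b$ has positive regularity [5, 8].

For the critical case we assume:

**(A3)** $d=m\ge3$ and $\sigma=I$. Either $b\in L^q(0,T;L^p(\mathbb R^d))$ with $p,q\in(2,\infty)$ and $d/p+2/q=1$, or $b\in C([0,T];L^d(\mathbb R^d))$. In the second case we put $(p,q)=(d,\infty)$.

Röckner and Zhao [20, Theorem 1.1] proved that (1.1) then has a strong solution with
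$$\mathbb E\int_0^Tf_t(X_t)\,dt\le C\|f\|_{p_0,q_0}\qquad\text{for }p_0,q_0\in(1,\infty),\quad d/p_0+2/q_0<2,\tag{1.3}$$
and that pathwise uniqueness holds among such solutions.

**Theorem 1.3.** *(i) Under (A3), for all $\beta,\varepsilon>0$ there is a constant $C$ such that*
$$\mathbb E\sup_{t\le T}|X_t-X^{(\delta)}_t|^\beta\le C\delta^{\beta(\frac12-\varepsilon)}.$$
*(ii) For each pair $(p,q)$ in (A3) there are $b,T,x$ satisfying (A3), and $c>0$, such that for $\delta<T$ every measurable function $\hat X$ of $W_T$ and $(W_{k\delta})_{k\le T/\delta}$ satisfies*
$$\mathbb E|X_T-\hat X|\ge c\,\delta^{1/2}e^{\sqrt{\log(1/\delta)}}.$$

Thus Theorem 1.1 fails on the critical line, even if a power of the logarithm is allowed. Two restrictions remain: we prove Theorem 1.2 only for time-independent coefficients, and Theorem 1.3 only for additive noise.

We follow [2, 5, 17] in using Zvonkin's transformation [23] with maximal functions, and [16] in passing from first to higher moments. The new step is the quadrature estimate of Lemma 2.5. The conditional mean of the quadrature error after a time $\tau$ has size $\delta/\tau$, and integrating its absolute value produces a logarithm. We instead write the main term as a divergence and use parabolic maximal regularity to retain its cancellation. The resulting bound is related to Davie's estimate [7]. For a class of stationary processes, a logarithm-free $L^2$ quadrature bound was obtained by spectral methods in [1].

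Sections 2–4 prove the upper bounds and the limit theorem. Section 5 gives examples, including Theorem 1.3(ii). The Appendix proves the heat kernel estimates.

## 2 Proof of Theorem 1.1

Write $Y=X^{(\delta)}$, $Z=X-Y$, $t_k=k\delta$, and
$$|V|_t=\sup_{s\le t}|V_s|,\qquad [h]_s=h_s(Y_s)-h_s(Y_{s_\delta}).$$
Constants never depend on $\delta$. Let $g_A$ be the centred Gaussian density with covariance $A$, let $g_\tau=g_{\tau I}$, and let $P_\tau f=g_\tau*f$. We freely use two elementary bounds:

- $g_\tau\le K^{d/2}g_{\tau'}$ if $\tau\le\tau'\le K\tau$;
- $|\nabla^jg_A|\le C\tau^{-j/2}g_{2\lambda\tau}$ if $c\tau I\le A\le\lambda\tau I$.

Hölder's inequality on unit cubes, followed by summation of the Gaussian tails, gives for $(p,q)\in\mathscr K$ and $\kappa>0$
$$\int_r^tP_{\kappa(s-r)}|f_s|^2(y)\,ds\le C(t-r)^{\gamma}\|f\|_{p,q}^2,\qquad\gamma=1-\frac dp-\frac2q.\tag{2.1}$$
Put $\langle f\rangle_s=(P_{\kappa s}|f_s|^2(x))^{1/2}$, with $\kappa$ fixed large enough for the finitely many comparisons below. Then $\int_0^T\langle f\rangle_s^2\,ds\le C\|f\|_{p,q}^2$.

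We use four known results.

**(F1)** ([22, Theorem 3.1] and Sobolev embedding.) Let $(p,q)\in\mathscr K$, let $\|b\|_{p,q},\|f\|_{p,q}<\infty$, and let $\mu\ge0$. The equation
$$\partial_tu+\tfrac12a:\nabla^2u+b\cdot\nabla u-\mu u=f,\qquad u_T=0,$$
has a solution with $u$ and $\nabla u$ continuous. For some $\gamma'>0$ and a constant independent of $\mu$,
$$(1+\mu)^{\gamma'}(\|u\|_\infty+\|\nabla u\|_\infty)+\|\nabla^2u\|_{p,q}\le C\|f\|_{p,q}.$$
The case $\mu<1$ reduces to $\mu\ge1$ by an exponential factor.

**(F2)** ([22, Theorem 1.1(i)].) For $(p,q)\in\mathscr K$,
$$\mathbb E\Big[\int_r^t|f_s(X_s)|^2ds\,\Big|\,\mathscr F_r\Big]\le C\|f\mathbf 1_{[r,t]}\|_{p,q}^2.$$

**(F3)** ([22, Lemma 2.1].) The local maximal operator $\mathscr M$ is bounded for $\|\cdot\|_{p,q}$. For bounded, continuous, weakly differentiable $h$,
$$|h(y)-h(z)|\le C|y-z|\big(\mathscr M|\nabla h|(y)+\mathscr M|\nabla h|(z)+\|h\|_\infty\big).$$

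**(F4)** (John–Nirenberg; [16, Proposition 2.2 and Theorem 2.3].) If $V$ is continuous and adapted, $V_0=0$, and $\mathbb E[|V_T-V_r|\,|\mathscr F_r]\le N$ for all $r$, then $\||V|_T\|_{L^\beta}\le C_\beta N$ for every $\beta$.

Let $\bar{\mathbb P}$ be the Girsanov measure under which
$$\bar W=W+\int_0^\cdot(\sigma^*a^{-1}b^\delta)_s(Y_{s_\delta})\,ds$$
is a Brownian motion. Then $dY_s=\sigma_s(Y_{s_\delta})\,d\bar W_s$. Define
$$A_{r,t}(y)=\int_r^ta_l(y)\,dl,\qquad Q_{r,t}f(z)=\int g_{A_{r,t}(y)}(z-y)f(y)\,dy.$$
The following parametrix estimates are proved in the Appendix; compare [2, 9, 18].

**Lemma 2.1.** *For $0\le r<t\le T$ and bounded Borel $f$,*
$$\big|\bar{\mathbb E}[f(Y_t)-Q_{r,t}f(Y_r)|\mathscr F_{r_\delta}]\big|\le C\int_r^t\bar{\mathbb E}\Big[\int\frac{|a_l(Y_{l_\delta})-a_l(y)|}{t-l_\delta}\,g_{2\lambda(t-l_\delta)}(Y_{l_\delta}-y)|f(y)|\,dy\,\Big|\,\mathscr F_{r_\delta}\Big]dl,\tag{2.2}$$
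$$\bar{\mathbb E}[|f(Y_t)|\,|\mathscr F_r]\le CP_{4\lambda(t-r)}|f|(Y_r).\tag{2.3}$$

Set $\omega_\tau h(z)=\tau^{-1}\int|h(z+y)-h(z)|^2g_\tau(y)\,dy$. Integrating $\nabla h$ along segments gives $\omega_\tau h\le C\int_0^1P_{2\theta^2\tau}|\nabla h|^2\,d\theta$ almost everywhere. Hence (2.3) yields
$$\bar{\mathbb E}\,\omega_\tau h_s(Y_{s_\delta})\le C\langle\nabla h\rangle_s^2\qquad\text{for }s\ge\delta,\quad0<\tau\le6\lambda\delta.\tag{2.4}$$

**Lemma 2.2.** *For every random variable $\xi\ge0$ we have $\mathbb E\xi\le C(\bar{\mathbb E}\xi^2)^{1/2}$. If $\mu>0$ and $\|f\|_{p,q}<\infty$ for some pair in $\mathscr K$, then*
$$\mathbb E\exp\Big(\mu\int_0^T\big(|f_s(X_s)|^2+|f_s(Y_s)|^2+|b^\delta_s(Y_{s_\delta})|^2\big)ds\Big)\le C.$$

*Proof.* By Hölder's inequality the three terms can be treated separately. For $X$, apply (F2) with a slightly smaller $q$, and then Khasminskii's lemma. The same lemma, with (2.1) and (2.3), handles the second term under $\bar{\mathbb P}$.

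For the third term, let $\zeta_k=\int_{t_k}^{t_{k+1}\wedge T}|b_s^\delta(Y_{t_k})|^2ds\le1$, so that $e^{\mu\zeta_k}\le1+e^\mu\zeta_k$. By (2.1) and (2.3),
$$\bar{\mathbb E}\Big[\sum_{j<k\le j+n}\zeta_k\,\Big|\,\mathscr F_{t_j}\Big]\le C((n+1)\delta)^\gamma.$$
Fix $\ell>0$ with $Ce^\mu\ell^\gamma\le\frac12$. If $\delta\le\ell/2$, choose $n$ with $\ell/4\le n\delta\le\ell-\delta$. Expanding the product and conditioning successively gives
$$\bar{\mathbb E}\Big[\prod_{j<k\le j+n}(1+e^\mu\zeta_k)\,\Big|\,\mathscr F_{t_j}\Big]\le\sum_{i\ge0}2^{-i}=2.$$
Iterating over at most $1+4T/\ell$ blocks gives the bound under $\bar{\mathbb P}$. If $\delta>\ell/2$, then $\sum_k\zeta_k\le2T/\ell$ and the bound is immediate.

Finally,
$$\bar{\mathbb E}\Big(\frac{d\mathbb P}{d\bar{\mathbb P}}\Big)^2\le\Big(\bar{\mathbb E}\exp\Big(6\lambda\sum_k\zeta_k\Big)\Big)^{1/2}\le C.$$
This proves the first assertion and transfers the bounds to $\mathbb P$. ∎

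**Lemma 2.3.** *Let $V_t=\int_0^t\zeta(s,Y_{s_\delta},Y_s)\,ds$ with $|\zeta|\le M$. Suppose that $\bar{\mathbb E}|V_T-V_{t_j}|\le N$ whenever the scheme is started at any point at any grid time $t_j$. Then $\||V|_T\|_{L^\beta(\mathbb P)}\le C_\beta(N+\delta M)$.*

*Proof.* The Markov property at the first grid time after $r$ gives $\bar{\mathbb E}[|V_T-V_r|\,|\mathscr F_r]\le N+\delta M$. Apply (F4) under $\bar{\mathbb P}$, and then Lemma 2.2. ∎

Our assumptions are invariant under shifts of space and time. In the next two proofs it therefore suffices to bound the first moment for the scheme started at $(0,x)$.

**Lemma 2.4.** *For $(p,q)\in\mathscr K$ and bounded $h$,*
$$\Big\|\int_0^T|[h]_s|^2ds\Big\|_{L^\beta}\le C\delta\big(\|h\|_\infty^2+\|\nabla h\|_{p,q}^2\big).$$

*Proof.* Given $\mathscr F_{s_\delta}$, the increment $Y_s-Y_{s_\delta}$ has $\bar{\mathbb P}$-density at most $Cg_{\lambda(s-s_\delta)}$. By (2.4), $\bar{\mathbb E}|[h]_s|^2\le C\delta\langle\nabla h\rangle_s^2$ for $s\ge\delta$. The interval $[0,\delta]$ contributes at most $4\delta\|h\|_\infty^2$. Apply Lemma 2.3. ∎

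**Lemma 2.5.** *For $(p,q)\in\mathscr K$ and bounded Borel $f$,*
$$\Big\|\sup_{t\le T}\Big|\int_0^t[f]_s\,ds\Big|\Big\|_{L^\beta}\le C\big(\delta^{1/2}\|f\|_{p,q}+\delta\|f\|_\infty\big).$$

*Proof.* We may take $f$ scalar. The interval $[0,3\delta]$ contributes at most $6\delta\|f\|_\infty$. For $s\in[3\delta,T]$ put $r=s-2\delta$ and
$$G_r=(Q_{r,s}-Q_{r,s_\delta})f_s,\qquad \xi_s=[f]_s-G_r(Y_r),\qquad\bar\xi_s=\bar{\mathbb E}[\xi_s|\mathscr F_{r_\delta}].$$
Note that $s/4\le r_\delta\le s$.

*Step 1: replacing $[f]_s$ by $G_r(Y_r)$.* By (2.3), $\bar{\mathbb E}\xi_s^2\le C\langle f\rangle_s^2$. The variables $\xi_s-\bar\xi_s$ and $\xi_{s'}-\bar\xi_{s'}$ are orthogonal when $|s-s'|\ge3\delta$. Hence
$$\bar{\mathbb E}\Big|\int_{3\delta}^T(\xi_s-\bar\xi_s)\,ds\Big|^2\le6\delta\int_{3\delta}^T\bar{\mathbb E}\xi_s^2\,ds\le C\delta\|f\|_{p,q}^2.$$

To bound $\bar\xi_s$, apply (2.2) to $f_s$, once with $t=s$ and once with $t=s_\delta$. In both cases $(s-l)/2\le t-l_\delta\le3\delta$ for $l\in[r,t)$. Cauchy–Schwarz, (2.3) and (2.4) give
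$$\bar{\mathbb E}|\bar\xi_s|\le C\langle f\rangle_s\int_{s-2\delta}^s(s-l)^{-1/2}\langle\nabla a\rangle_l\,dl.$$
By Young's convolution inequality, $\int_{3\delta}^T\bar{\mathbb E}|\bar\xi_s|\,ds\le C\delta^{1/2}\|f\|_{p,q}$.

*Step 2: $G$ is a divergence.* Let $\epsilon=\delta/(2\lambda)$. For $l\in[s_\delta,s]$ we have $2\epsilon I\le A_{r,l}(y)\le2\lambda\delta I$, and
$$\partial_lg_{A_{r,l}(y)}=\tfrac12a_l(y):\nabla^2g_{A_{r,l}(y)},\qquad g_{A_{r,l}(y)}=P_\epsilon\, g_{A_{r,l}(y)-\epsilon I}.$$
Therefore $G_r=\operatorname{div}P_\epsilon H_r$, where
$$H_r(z)=\frac12\int_{s_\delta}^s\int a_l(y)\nabla g_{A_{r,l}(y)-\epsilon I}(z-y)f_s(y)\,dy\,dl .$$
Set $H_r=0$ for $r\notin[\delta,T-2\delta]$. Since $|H_r|\le C\delta^{1/2}P_{4\lambda\delta}|f_{r+2\delta}|$, we have $\|H\|_{p,q}\le C\delta^{1/2}\|f\|_{p,q}$.

*Step 3: maximal regularity.* By (F1), the equation $\partial_rw+\frac12a:\nabla^2w=H$, $w_T=0$, has a solution with
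$$\|\nabla w\|_\infty+\|\nabla^2w\|_{p,q}\le C\delta^{1/2}\|f\|_{p,q}.\tag{2.5}$$
The function $v=\operatorname{div}P_\epsilon w$ is smooth in space and absolutely continuous in time. Itô's formula gives
$$\int_\delta^T\operatorname{div}P_\epsilon H_r(Y_r)\,dr=-v_\delta(Y_\delta)-\int_\delta^T\nabla v_r(Y_r)\sigma_r(Y_{r_\delta})\,d\bar W_r-\int_\delta^TE_r\,dr,$$
where
$$E_r=\frac12\sum_i\int\big(a_r(Y_{r_\delta})-a_r(y)\big):\nabla^2w^i_r(y)\;\partial_ig_\epsilon(Y_r-y)\,dy .$$

We have $|v|\le C\|\nabla w\|_\infty$ and $\bar{\mathbb E}|\nabla v_r(Y_r)|^2\le C\langle\nabla^2w\rangle_r^2$. Moreover,
$$\bar{\mathbb E}\big[|\nabla g_\epsilon(Y_r-y)|\,\big|\,\mathscr F_{r_\delta}\big]\le C\delta^{-1/2}g_{2\lambda\delta}(Y_{r_\delta}-y).$$
So Cauchy–Schwarz and (2.4) yield $\bar{\mathbb E}|E_r|\le C\langle\nabla a\rangle_r\langle\nabla^2w\rangle_r$. By (2.5), each of the three terms has first moment at most $C\delta^{1/2}\|f\|_{p,q}$. Together with Step 1 and Lemma 2.3, this proves the lemma. ∎

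We also need a standard stochastic Gronwall inequality.

**Lemma 2.6.** *Let $\Theta=R+\int_0^\cdot\phi_s\,ds+\int_0^\cdot\psi_s\,dW_s$, where $R$ is continuous and adapted with $R_0=0$. Suppose $|\phi|+|\psi|\le k|\Theta|$, with $k\ge1$ and $\int_0^Tk_s^2ds<\infty$. Then, for $\beta\ge1$,*
$$\mathbb E\Big[e^{-C_\beta\int_0^Tk_s^2ds}\,|\Theta|_T^\beta\Big]\le C_\beta\,\mathbb E|R|_T^\beta.$$

*Proof.* Put $D=\Theta-R$. By Itô's formula, the drift of $|D|^{2\beta}$ is at most $Ck_t^2(|D_t|^{2\beta}+|R|_t^{2\beta})$. Hence $e^{-C\int_0^tk^2}|D_t|^{2\beta}$ is at most $|R|_t^{2\beta}$ plus a local martingale. Apply Lenglart's inequality with exponent $\frac12$. ∎

**Proof of Theorem 1.1.** Let $u$ be given by (F1) with $f=-b$, and take $\mu$ so large that the operator norm of $\nabla u$ is at most $\frac12$. Put
$$\Phi_t(y)=y+u_t(y),\qquad\Sigma=\nabla\Phi\,\sigma,\qquad\Theta_t=\Phi_t(X_t)-\Phi_t(Y_t).$$
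Then $\frac12|Z|\le|\Theta|\le\frac32|Z|$. Itô's formula applies to $u$ along $X$ and $Y$, by mollification and the Krylov estimates above. It gives
$$d\Theta_t=\mu\big(u_t(X_t)-u_t(Y_t)\big)dt+\big(\Sigma_t(X_t)-\Sigma_t(Y_t)\big)dW_t+dR_t,\tag{2.6}$$
where $R=R^1+\dots+R^5$ and
$$\begin{aligned}
dR^1_s&=\big(\nabla\Phi\,(b-b^\delta)\big)_s(Y_s)\,ds,& dR^2_s&=[\nabla\Phi\,b^\delta]_s\,ds,\\
dR^3_s&=-[\nabla u]_s\,b^\delta_s(Y_{s_\delta})\,ds,& dR^4_s&=\tfrac12[a]_s:\nabla^2u_s(Y_s)\,ds,\\
dR^5_s&=\nabla\Phi_s(Y_s)[\sigma]_s\,dW_s.
\end{aligned}$$

Each $|R^i|_T$ has $L^\beta$ norm at most $C\delta^{1/2}$, for every $\beta$:

- For $R^1$, use $|b-b^\delta|\le\delta^{1/2}|b|^2$ and Lemma 2.2.
- For $R^2$, use Lemma 2.5 and $|b^\delta|\le|b|\wedge\delta^{-1/2}$.
- For $R^3$ and $R^4$, use Cauchy–Schwarz and Lemmas 2.2 and 2.4.
- For $R^5$, use the Burkholder–Davis–Gundy (BDG) inequality and Lemma 2.4.

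By (F3), Lemma 2.6 applies to (2.6) with
$$k_s=C\big(1+F_s(X_s)+F_s(Y_s)\big),\qquad F=\mathscr M|\nabla^2u|+\mathscr M|\nabla\sigma|.$$
By Lemma 2.2, $\int_0^Tk_s^2ds$ has all exponential moments, uniformly in $\delta$. Cauchy–Schwarz now gives
$$\mathbb E|Z|_T^{\beta/2}\le C\big(\mathbb E|R|_T^\beta\big)^{1/2}\le C\delta^{\beta/4}$$
for all $\beta\ge1$, which proves the theorem. ∎

## 3 Proof of Theorem 1.2

Since the coefficients are independent of time, we may use one pair $(p,q)$ in both (A1) and (A2). We keep the notation of Section 2. Put
$$\Psi_t=\nabla\Phi_t(X_t),\qquad\mathcal A_t=\mu\nabla u_t(X_t)\Psi_t^{-1},\qquad\mathcal B^i_t=\nabla\Sigma^i_t(X_t)\Psi_t^{-1},$$
and define
$$J=\Psi^{-1}\Xi,\qquad d\Xi_t=\mathcal A_t\Xi_t\,dt+\sum_i\mathcal B_t^i\Xi_t\,dW^i_t,\quad\Xi_0=\Psi_0.\tag{3.1}$$
The coefficients of this linear equation are almost surely square integrable in time, so $\Xi$ and $J$ are continuous and invertible. For smooth $b$ and $\sigma$, differentiating the equation for $\Phi_t(X_t)$ shows that $J=\nabla_xX$.

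Write $o(1)$ for a process tending to zero uniformly in probability. Write $\zeta\approx\zeta'$ if $\int_0^T|\zeta_s-\zeta'_s|^2ds\to0$ in probability. Fix $\epsilon>0$ with $(p,q)/(1+\epsilon)\in\mathscr K$. By (F2), (2.1), (2.3) and Lemma 2.2,
$$\mathbb E\Big(\int_0^T\big(|f_s(X_s)|^{2+2\epsilon}+|f_s(Y_s)|^{2+2\epsilon}\big)ds+\int_\delta^T|f_s(Y_{s_\delta})|^{2+2\epsilon}ds\Big)^{1/2}\le C\|f\|_{p,q}^{1+\epsilon}.\tag{3.2}$$

Let $\eta_s=\delta^{-1/2}(W_s-W_{s_\delta})$. If $\zeta$ does not depend on $\delta$ and has paths in $L^{1+\epsilon}(0,T)$, then
$$\int_0^\cdot\zeta_s\eta^k_s\,ds=o(1),\qquad\int_0^\cdot\zeta_s\big(\eta^k_s\eta^l_s-\tfrac12\mathbf 1_{\{k=l\}}\big)ds=o(1).\tag{3.3}$$
For step functions this is the law of large numbers over the grid intervals. The general case follows by density, because $\mathbb E\int_0^T|\eta_s|^nds$ is bounded for each $n$.

**Lemma 3.1.** *Let $\|f\|_{p,q}<\infty$, and let $h$ be bounded and continuous with $\|\nabla h\|_{p,q}<\infty$. Then:*

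*(a) $f_s(Y_s)\approx f_s(X_s)$ and $b^\delta(Y_{s_\delta})\approx b(X_s)$;*

*(b) $\delta^{-1/2}[h]_s\approx(\nabla h_s\,\sigma)(X_s)\eta_s$;*

*(c) $\delta^{-1/2}(h_s(X_s)-h_s(Y_s))\approx\nabla h_s(X_s)\,\delta^{-1/2}Z_s$;*

*(d) $\delta^{-1/2}R^i=o(1)$ for $i=1,2,3,4$.*

*Proof.* By Theorem 1.1, $|X|_T$, $|Y|_T$ and $\delta^{-1/2}|Z|_T$ are bounded in probability. We may therefore cut off the test functions outside a large ball, after which they can be approximated by smooth functions.

For smooth functions, (a)–(c) follow from Taylor's formula and
$$\delta^{-1/2}(Y_s-Y_{s_\delta})=\sigma(Y_{s_\delta})\eta_s+\delta^{-1/2}(s-s_\delta)b^\delta(Y_{s_\delta})\approx\sigma(X_s)\eta_s.$$
Now choose smooth approximations with
$$\|f-f^n\|_{p,q}+\|h-h^n\|_\infty+\|\nabla(h-h^n)\|_{p,q}\to0.$$
The approximation errors tend to zero in probability, uniformly in $\delta$. For (a) this follows from (3.2). For (b) it follows from Lemma 2.4, (3.2) and Hölder's inequality. For (c) it follows from (F3) and (3.2). In the second part of (a), $b^\delta\to b$ in the norm after the cutoff, and the first time step contributes at most $\delta|b(x)|^2$.

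By (a) and (b), both $\delta^{-1/2}R^3$ and $\delta^{-1/2}R^4$ have the form $\int_0^\cdot\zeta_s\eta_s\,ds+o(1)$. Here $\zeta\in L^{1+\epsilon}(0,T)$ by (3.2), so (3.3) applies.

For $R^1$ and $R^2$, let $\chi=1/(2+2\epsilon)$ and $b'=b\mathbf 1_{\{|b|\le\delta^{-\chi}\}}$. Then
$$|b-b'|\le\delta^{\chi(1+2\epsilon)}|b|^{2+2\epsilon},\qquad\chi<\tfrac12<\chi(1+2\epsilon).$$
By (3.2), $R^1$ and the part of $R^2$ coming from $b^\delta-b'$ are $o(\delta^{1/2})$; the frozen term on the first step is at most $C\delta|b(x)|$. Choose smooth $f^n\to\nabla\Phi\,b$ in $\|\cdot\|_{p,q}$. Lemma 2.5 gives
$$\limsup_{\delta\to0}\delta^{-1/2}\,\mathbb E\Big|\int_0^\cdot[\nabla\Phi\,b'-f^n]_s\,ds\Big|_T\le C\|\nabla\Phi\,b-f^n\|_{p,q}.$$
Finally, $\delta^{-1/2}\int_0^\cdot[f^n]_s\,ds=o(1)$ by (b) and (3.3). ∎

**Proof of Theorem 1.2.** By Lemma 3.1(b) and (d), $\delta^{-1/2}R=N+o(1)$, where
$$N=\sum_{i,k}\int_0^\cdot\Psi_s(\nabla\sigma^i\sigma^k)(X_s)\,\eta^k_s\,dW^i_s.$$
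Put $\Theta^\delta=\delta^{-1/2}\Theta$. Continuity of $\nabla u$ gives $\Theta^\delta=\Psi\,\delta^{-1/2}Z+o(1)$. So (2.6) and Lemma 3.1(c) yield
$$\Theta^\delta=\int_0^\cdot\mathcal A\Theta^\delta\,ds+\sum_i\int_0^\cdot\mathcal B^i\Theta^\delta\,dW^i+N+o(1).$$
Let $\hat\Theta$ solve this equation without the remainder. Lemma 2.6, applied up to the time when the remainder reaches modulus one, shows that $\Theta^\delta-\hat\Theta=o(1)$. By variation of constants,
$$\hat\Theta_t=\Xi_t\int_0^t\Xi_s^{-1}\Big(dN_s-\sum_i\mathcal B_s^i\,d\langle N,W^i\rangle_s\Big).$$
The bracket term is $o(1)$ by (3.3). Thus $\delta^{-1/2}Z=JM+o(1)$, where
$$M=\sum_{i,k}\int_0^\cdot\zeta^{ik}_s\eta^k_s\,dW_s^i,\qquad\zeta^{ik}=J^{-1}(\nabla\sigma^i\sigma^k)(X).$$

By (3.3), in probability,
$$\langle M,W\rangle_t\to0,\qquad\langle M,M\rangle_t\to\frac12\sum_{i,k}\int_0^t\zeta^{ik}_s(\zeta^{ik}_s)^*\,ds.$$
On the Brownian filtration these two conditions imply that $M$ converges stably to $2^{-1/2}\sum_{i,k}\int_0^\cdot\zeta^{ik}dB^{ik}$ [11, Theorem IX.7.3]. This proves the limit theorem.

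If $\sigma$ is constant, then $U=0$, and Theorem 1.1 supplies the uniform integrability needed for convergence of moments. Otherwise, since the $\sigma^k$ span $\mathbb R^d$, some $\nabla\sigma^i\sigma^k$ is nonzero on a set of positive measure. The law of $X_s$, $s>0$, charges this set, by Girsanov's theorem and positivity of the heat kernel for Hölder $a$. Hence $\mathbb E|U_T|>0$, and Fatou's lemma gives the lower bound. ∎

## 4 Proof of Theorem 1.3(i)

Zvonkin's map need not be Lipschitz in the critical case, so we interpolate between equations instead. The energy estimate for moments of the Jacobian follows an idea of [3], and the form-boundedness condition (4.1) is that of [13]. The point here is that a loss $\delta^{-K}$ is harmless when $K$ does not depend on the order of the moment.

Call a family of random variables *subpolynomial* if its $L^n$ norm is at most $C_{n,\varepsilon}\delta^{-\varepsilon}$ for all $n$ and $\varepsilon>0$. Sums and products preserve this property. By Hölder's inequality, it suffices to prove $\mathbb E|\xi|^n\le C_n\delta^{-K}$ for all even $n$, with $K$ fixed. All such bounds below are uniform in auxiliary parameters.

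Suppose two measures differ by a Girsanov drift $h$, and $\exp\int_0^T|h|^2ds$ is subpolynomial under one of them. Then the density and its inverse are subpolynomial under that measure. By Cauchy–Schwarz, *the two measures have the same subpolynomial families*.

Extend $b$ by zero after time $T$. Let $\mathscr V$ consist of the families $f=f^\delta$ with $|f|\le C\delta^{-1/2}$ such that, for every $\eta>0$,
$$\int|f_t|^2\phi^2\le\eta\int|\nabla\phi|^2+k_\eta(t)\int\phi^2\quad(\phi\in H^1),\qquad\sup_\delta\int_0^\infty k_\eta(t)\,dt<\infty.\tag{4.1}$$
Under (A3), $b^\delta\in\mathscr V$. For $q<\infty$ this follows from the Gagliardo–Nirenberg inequality, with $k_\eta=C_\eta\|b_t\|_{L^p}^q$. For $q=\infty$, use Sobolev's inequality and $\sup_t\|b_t\mathbf 1_{\{|b_t|>N\}}\|_{L^d}\to0$. If $f\in\mathscr V$, then $(P_\tau|f_{\cdot+r}|^2)^{1/2}\in\mathscr V$ with the same constants, for all $\tau,r\ge0$.

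**Lemma 4.1.** *Let $B$ be a Brownian motion started at $x$, and let $f\in\mathscr V$.*

*(i) Both $\exp\int_0^T|f_s(B_s)|^2ds$ and $\exp\int_0^T|f_s(B_{s_\delta})|^2ds$ are subpolynomial.*

*(ii) Suppose $f$ is a spatially smooth vector field with $|\nabla f|\le C/\delta$, and $\dot J_t=\nabla f_t(B_t)J_t$, $J_0=I$. Then $|J|_T$ and $|J^{-1}|_T$ are subpolynomial.*

*Proof.* Put $\rho(y)=\exp(-\sqrt{1+|y-x|^2})$ and $\|v\|_\rho=\|\rho v\|_{L^2}$. Then $|\nabla\rho|\le\rho$ and $P_\delta\rho^2\le e^{C\delta}\rho^2$. By (4.1) and Cauchy–Schwarz,
$$\||f_s|v\|_\rho^2\le2\eta\|\nabla v\|_\rho^2+(2\eta+k_\eta(s))\|v\|_\rho^2,\qquad P_\delta|v|(x)\le C\delta^{-d/4}\|v\|_\rho.\tag{4.2}$$

Consider a matrix potential $V=V^0+\sum_i\partial_iV^i$ with $|V|\le C/\delta$, $|V^0|\le C|f|^2$ and $|V^i|\le C|f|$. Let $\partial_t\Pi_{s,t}=V_t(B_t)\Pi_{s,t}$ with $\Pi_{s,s}=I$. The function $v_s(y)=\mathbb E[\Pi_{s,t}|B_s=y]$ solves
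$$\partial_sv+\tfrac12\Delta v+vV=0,\qquad v_t=I.$$
Test against $\rho^2v$ and integrate the derivatives $\partial_i$ by parts. This gives
$$-\frac d{ds}\|v\|_\rho^2\le-\tfrac12\|\nabla v\|_\rho^2+C\|v\|_\rho^2+C\||f|v\|_\rho^2.$$
Taking $\eta$ small in (4.2) and applying Gronwall's lemma, we obtain $\|v_s\|_\rho\le C$. Since $|\Pi_{0,s}|\le C$ for $s\le\delta$, it follows that $|\mathbb E\Pi_{0,t}|\le C\delta^{-d/4}$.

The choice $V=n|f|^2$ proves the first part of (i). For (ii), take $\Pi_{0,t}=J_t^{\otimes n}$. Its potential is linear in $\nabla f$, so it has the required form. For even $n$, the $n$th power of the Hilbert–Schmidt norm of $J_t$ is a sum of entries of $J_t^{\otimes n}$. Thus $\mathbb E|J_t|^n\le C_n\delta^{-d/4}$. Over one grid interval $|J|$ changes by a bounded factor, so $\mathbb E|J|_T^n\le C_n\delta^{-1-d/4}$. The same argument applies to $(J^{-1})^*$, whose equation has coefficient $-(\nabla f)^*$.

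For the second part of (i), put $\zeta_k(y)=\int_{t_k}^{t_{k+1}\wedge T}|f_s(y)|^2ds\le C$. Define $v_k=e^{n\zeta_k}P_\delta v_{k+1}$, with $v_k=1$ for $t_k\ge T$, and let $\phi=P_\delta v_{k+1}$. Since $e^{2n\zeta_k}\le1+C\zeta_k$, (4.2) with small $\eta$ gives
$$\|v_k\|_\rho^2\le\Big(1+C\int_{t_k}^{t_{k+1}}(1+k_\eta)\,ds\Big)\big(\|\phi\|_\rho^2+\delta\|\nabla\phi\|_\rho^2\big).$$
Bessel's inequality in Gaussian space gives $\phi^2+\delta|\nabla\phi|^2\le P_\delta(v_{k+1}^2)$. So the last factor is at most $e^{C\delta}\|v_{k+1}\|_\rho^2$. Iterating, $\|v_1\|_\rho\le C$. The required $n$th moment is $v_0(x)\le CP_\delta v_1(x)\le C\delta^{-d/4}$. ∎

Let $c^\delta=P_\delta b^\delta$, and let $\bar X^\delta$ solve $d\bar X^\delta_t=c_t^\delta(\bar X_t^\delta)\,dt+dW_t$, $\bar X_0^\delta=x$. Note that $|\nabla c^\delta|\le C\delta^{-1/2}P_{2\delta}|b^\delta|\le C/\delta$.

**Lemma 4.2.** *For $Y=X^{(\delta)}$ and for $Y=\bar X^{\delta/2}$, the family $\delta^{-1/2}|Y-\bar X^\delta|_T$ is subpolynomial.*

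*Proof. Step 1: interpolation.* Write $dY=\hat b_s\,ds+dW$, and put $R=\int_0^\cdot(\hat b_s-c^\delta_s(Y_s))\,ds$. Let $\bar{\mathbb P}$ be the Girsanov measure under which $Y$ is a Brownian motion. By Lemma 4.1(i), $\bar{\mathbb P}$ and $\mathbb P$ have the same subpolynomial families, and $\exp\int_0^T|\dot R|^2ds$ is one of them.

For $\theta\in[0,1]$, solve
$$X_t^\theta=x+\int_0^tc_s^\delta(X_s^\theta)\,ds+W_t+\theta R_t.$$
Then $X^0=\bar X^\delta$ and $X^1=Y$. Differentiating pathwise,
$$\partial_\theta X_t^\theta=J_t\int_0^t\Lambda_s\,dR_s,\qquad\dot J=\nabla c^\delta(X^\theta)J,\quad J_0=I,\quad\Lambda=J^{-1}.$$

Remove first the drift $\theta\dot R$, and then the drift $c^\delta(X^\theta)$. These two Girsanov transformations make $X^\theta$ a Brownian motion, and both preserve subpolynomial families. By Lemma 4.1, therefore, $|J|_T$ and $|\Lambda|_T$ are subpolynomial. So is
$$\delta\int_0^T|\dot\Lambda|^2ds\le C|\Lambda|_T^2\int_0^T(P_{2\delta}|b_s^\delta|)^2(X_s^\theta)\,ds.$$
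It remains to show that $\delta^{-1/2}|\int_0^\cdot\Lambda\,dR|_T$ is subpolynomial. We work under $\bar{\mathbb P}$.

*Step 2: conditional means.* If $Y=X^{(\delta)}$, put $S=R$. If $Y=\bar X^{\delta/2}$, put $S=\int_0^\cdot(P_{\delta/2}-P_\delta)b^\delta_s(Y_s)\,ds$. In the second case
$$|\dot R_s-\dot S_s|\le\delta^{1/2}P_{\delta/2}|b_s^{\delta/2}|^2(Y_s),$$
so the contribution of $R-S$ is of the required size by Lemma 4.1(i). In both cases $\int_0^T|\dot S|^2ds$ is subpolynomial and $|\dot S|\le C\delta^{-1/2}$.

Let $N_k=\bar{\mathbb E}[S_T-S_{t_k}|\mathscr F_{t_k}]$. For $s=t_k+\tau$ with $j\delta\le\tau<(j+1)\delta$, the conditional mean of $\dot S_s$ is, in the two cases,
$$(P_{j\delta}-P_{\tau+\delta})b_s^\delta(Y_{t_k})\qquad\text{or}\qquad(P_{\tau+\delta/2}-P_{\tau+\delta})b_s^\delta(Y_{t_k}).$$
Put $f^j_s=|b^\delta_{s+j\delta}|+P_{2(j+2)\delta}|b^\delta_{s+j\delta}|$, which lies in $\mathscr V$ uniformly in $j$. Since $|\partial_tg_t|\le Ct^{-1}g_{2t}$,
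$$|N_k|\le C\sum_{0\le j\le T/\delta}\frac1{j+1}\int_{t_k}^{t_{k+1}}f^j_s(Y_{t_k})\,ds.$$
By Minkowski's inequality,
$$\Big(\sum_k|N_k|^2\Big)^{1/2}\le C\delta^{1/2}\sum_{0\le j\le T/\delta}\frac1{j+1}\Big(\int_0^T|f^j_s(Y_{s_\delta})|^2ds\Big)^{1/2}.$$
Hence $\delta^{-1}\sum_k|N_k|^2$ is subpolynomial, by Lemma 4.1(i).

*Step 3: summation by parts.* Let $\xi_k=S_{t_{k+1}}-S_{t_k}$ and $n=\lfloor t/\delta\rfloor$. Then
$$\Big|\int_0^t\Lambda\,dS-\sum_{k<n}\Lambda_{t_k}\xi_k\Big|\le\delta\|\dot\Lambda\|_{L^2(0,T)}\|\dot S\|_{L^2(0,T)}+C\delta^{1/2}|\Lambda|_T.$$
The variables $D_k=\xi_k+N_{k+1}-N_k$ are martingale differences, and $\delta^{-1}\sum_k|D_k|^2$ is subpolynomial. The BDG inequality therefore controls $\max_n|\sum_{k<n}\Lambda_{t_k}D_k|$. For the remaining sum,
$$\Big|\sum_{k<n}\Lambda_{t_k}(N_k-N_{k+1})\Big|\le\Big(2|\Lambda|_T+\delta^{1/2}\|\dot\Lambda\|_{L^2(0,T)}\Big)\Big(\sum_k|N_k|^2\Big)^{1/2}.$$
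Each of these bounds is $\delta^{1/2}$ times a subpolynomial family. Integrating over $\theta$ finishes the proof. ∎

**Proof of Theorem 1.3(i).** By Lemma 4.2, the sequence $\bar X^{2^{-j}\delta}$ converges to a continuous adapted process $\bar X$, and
$$\big\||X^{(\delta)}-\bar X|_T\big\|_{L^\beta}\le C\sum_{j\ge0}(2^{-j}\delta)^{\frac12-\varepsilon}\le C\delta^{\frac12-\varepsilon}\qquad(0<\varepsilon<\tfrac12,\ \beta\ge1).$$
We must show that $\bar X=X$.

Choose $p_0\in(1,p)$ and $q_0\in(1,q)$ with $d/p_0+2/q_0<2$. Let $\|\cdot\|_0$ be the norm of $L^{q_0}(0,T;L^{p_0})$. By [20, Theorems 2.3 and 2.7, Lemma 2.5] and Sobolev's inequality, the equation
$$\partial_tv+\tfrac12\Delta v+b\cdot\nabla v=-f,\qquad v_T=0,$$
has a solution with
$$\|v\|_\infty+\|\partial_tv\|_0+\|\nabla^2v\|_0\le C\|f\|_0,\qquad\|h\cdot\nabla v\|_0\le C\|h\|_{L^qL^p}\|f\|_0.$$
Let $K_\delta$ be the best constant in $\mathbb E\int_0^T|f_s(\bar X^\delta_s)|\,ds\le K_\delta\|f\|_0$. It is finite because $c^\delta$ is bounded. Itô's formula, applied to smooth approximations of $v$, gives
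$$\mathbb E\int_0^Tf_s(X_s)\,ds=v_0(x),\qquad\Big|\mathbb E\int_0^Tf_s(\bar X_s^\delta)\,ds-v_0(x)\Big|\le CK_\delta\|c^\delta-b\|_{L^qL^p}\|f\|_0.$$

Since $\|c^\delta-b\|_{L^qL^p}\to0$, it follows first that $K_\delta\le C$ for small $\delta$. It then follows that $\bar X$ and $X$ have the same expected space-time occupation measure. In particular, $\bar X$ satisfies (1.3). The uniform bound on $K_\delta$, with local approximation of $b$ by continuous functions, lets us pass to the limit in the equation for $\bar X^\delta$. Thus $\bar X$ solves (1.1), and pathwise uniqueness gives $\bar X=X$. ∎

## 5 Illustrative Examples

**Example 5.1 (additive noise and bounded drift).** Let $d=m=2$, $\sigma=I$, $x=0$, $T=1$, $\delta=1/n$ and $b(y)=(0,f(y_1))$ with $f$ bounded. For large $n$, the error at time $1$ is
$$I_n(f)=\int_0^1\big(f(W^1_s)-f(W^1_{s_\delta})\big)\,ds,$$
which is the quantity in [6, Remark 2.9]. Lemma 2.5 gives $\|I_n(f)\|_{L^\beta}\le C\|f\|_\infty n^{-1/2}$, and Theorem 1.2 gives $o(n^{-1/2})$ for each fixed $f$.

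Neither statement can be improved. Given the grid values of $W^1$, the contributions of different grid intervals are independent. For $f_n(y)=e^{i\sqrt n\,y}$, Brownian scaling therefore gives
$$\mathbb E|I_n(f_n)|^2\ge\frac1n\,\mathbb E\operatorname{Var}\Big(\int_0^1e^{iW^1_s}ds\,\Big|\,W^1_1\Big)=\frac cn,\qquad c>0.$$
Taking real or imaginary parts, the norm of $I_n:C_b\to L^2$ is of exact order $n^{-1/2}$. By the uniform boundedness principle, for any positive sequence $\varepsilon_n\to0$ there is a bounded continuous $f$ for which $\|I_n(f)\|_{L^2}$ is not $O(\varepsilon_nn^{-1/2})$.

**Example 5.2 (proof of Theorem 1.3(ii)).** Let $x=0$, $T=e^{-16}$, $\ell(t)=\log(1/t)$ and $0<\nu<\frac14-\frac1{2q}$. By the law of the iterated logarithm, we can choose $K$ so that the event
$$E=\big\{|W_t|\le\tfrac K2\sqrt t\,\ell(t)^\nu\text{ for all }t\in(0,T]\big\}$$
has probability at least $\frac34$. Put $b_0=0$ and
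$$b_t(y)=\frac y{t\sqrt{\ell(t)}}\,\mathbf 1_{\{|y|\le K\sqrt t\,\ell(t)^\nu\}}.$$
Then $\|b_t\|_{L^p}\le Ct^{-1/q}\ell(t)^{2\nu-1/2}$, so (A3) holds.

Since $|b_t|\le Kt^{-1/2}\ell(t)^{\nu-1/2}$ and $\ell\ge16$, we have $|X_t-W_t|\le\frac K2\sqrt t\,\ell(t)^\nu$. On $E$ the indicator therefore equals one along $X$, and the equation is linear. Solving it gives
$$X_T=G:=\frac1{\varphi(T)}\int_0^T\varphi(s)\,dW_s\quad\text{on }E,\qquad\varphi=e^{2\sqrt\ell}.$$

On $(0,\delta]$ we have $-\varphi'\ge\varphi(\delta)/(\delta\sqrt{\ell(\delta)})$. Given the observed values of $W$, the first coordinate of $G$ is Gaussian with a deterministic variance $\varsigma^2$. The Brownian bridge on $[0,\delta]$ alone gives
$$\varphi(T)^2\varsigma^2\ge\frac1{2\delta}\int_0^\delta\!\!\int_0^\delta(\varphi(s)-\varphi(r))^2\,ds\,dr\ge\frac{\delta\,\varphi(\delta)^2}{12\,\ell(\delta)}.$$
Any $\hat X$ built from these observations satisfies $\mathbb P(|G-\hat X|\ge\varsigma/2)\ge\frac12$. Intersecting with $E$,
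$$\mathbb E|X_T-\hat X|\ge\frac\varsigma8\ge c\,\delta^{1/2}\frac{e^{2\sqrt{\ell(\delta)}}}{\sqrt{\ell(\delta)}}\ge c\,\delta^{1/2}e^{\sqrt{\ell(\delta)}}.\qquad∎$$

## 6 Appendix

**Proof of Lemma 2.1.** First let $f$ be bounded and continuous. The Hölder continuity of $a$ implies that $Q_{l,t}f\to f$, boundedly and locally uniformly, as $l\uparrow t$. Apply Itô's formula to $Q_{l,t}f(Y_l)$ for $l\in[r,t)$. Its drift is
$$\frac12\int\big(a_l(Y_{l_\delta})-a_l(y)\big):\nabla^2g_{A_{l,t}(y)}(Y_l-y)\,f(y)\,dy.$$
Given $\mathscr F_{l_\delta}$, the increment $Y_l-Y_{l_\delta}$ is centred Gaussian with covariance $A_{l_\delta,l}(Y_{l_\delta})$. Conditioning therefore replaces the Hessian by
$$\nabla^2g_\Gamma(Y_{l_\delta}-y),\qquad\Gamma=A_{l_\delta,l}(Y_{l_\delta})+A_{l,t}(y).$$
Since $\lambda^{-1}(t-l_\delta)I\le\Gamma\le\lambda(t-l_\delta)I$, we obtain (2.2). Both sides of (2.2) are given by integration against finite measures, so it extends to bounded Borel $f$.

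For (2.3), first let $r$ be a grid time. Let $\mathfrak m(t)$ be the best constant in (2.3), with $\mathfrak m(r)=1$. By (2.2), the Hölder continuity of $a$ and the semigroup property,
$$\mathfrak m(t)\le C+C\int_r^t(t-l_\delta)^{\alpha/2-1}\mathfrak m(l_\delta)\,dl.$$
Induction over the grid shows that $\mathfrak m$ is finite and bounded for each $\delta$. For $\mu>0$, the quantity $M=\sup_te^{-\mu(t-r)}\mathfrak m(t)$ satisfies
$$M\le C+CM\int_0^\infty s^{\alpha/2-1}e^{-\mu s}\,ds.$$
Taking $\mu$ large bounds $M$ independently of $\delta$.

For general $r$, the increment from $r$ to any time up to the next grid point is conditionally Gaussian, and so satisfies (2.3). Composing the two bounds completes the proof. ∎
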